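\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fq}{\FF_q}
\newcommand{\Fqst}{\FF_q^\times}
\newcommand{\nfk}{\mathfrak{n}}
\newcommand{\mfk}{\mathfrak{m}}
\newcommand{\ffk}{\mathfrak{f}}
\newcommand{\gfk}{\mathfrak{g}}
\newcommand{\Pfk}{\mathfrak{P}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\Std}{\operatorname{Std}}
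\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\tHH}{\widehat{\mathrm{H}}}
\newcommand{\sbe}{\subseteq}
\newcommand{\T}{\theta}

\title[Hasse's Conjecture on Gauss Sums over Function Fields]{Multiplicative Relations among Gauss Sums and \\ Hasse's Conjecture over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine the multiplicative relations among the arithmetic and geometric Gauss sums attached to a prime $v$ of $\Fq[\T]$ and a level $\nfk$.
We settle the analog of Hasse's conjecture for all $q$, $v$ and $\nfk$.
The Hasse-Davenport and reflection formulas generate all relations if and only if the subgroup of $(\Fq[\T]/\nfk)^\times$ generated by $\Fqst$ and $v$ is the product of its images modulo the prime power factors of $\nfk$.
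In general, the failure is measured by a finite group, which we identify with a cohomology group.
We compute it for all levels with two prime factors and in the situation of Yamamoto's classical theorem.
It can contain elements of any prescribed order.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Hasse's conjecture}

In this paper, we study which monomials in function field Gauss sums are trivial.
The classical form of this question goes back to Hasse \cite{Has64}.
Consider the Gauss sums of order dividing $N$ over a prime field $\FF_p$, where $p \equiv 1 \pmod N$, and disregard roots of unity.
They satisfy the reflection formula and the Hasse-Davenport product formula.
Hasse conjectured that every multiplicative relation is a product of these.

Yamamoto \cite{Yam66} proved that this is true for the square of any relation, but false for the relation itself when $N=12$.
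He later computed the quotient of the group of all relations by the standard ones, which he called the \textit{gap group} \cite{Yam75}.
If $N \not\equiv 2 \pmod 4$ has $r$ prime factors, it is an elementary abelian $2$-group of rank $2^{r-1}-1$.
These results are now understood through Kubert's universal ordinary distribution and its sign cohomology \cite{Kub79a}, \cite{Kub79b}, \cite{And99}.
Identities which hold for varying characters, rather than at a fixed level, were studied by Kazhdan-Polishchuk \cite{KP00} and Rojas-Le\'on \cite{Roj22}.

Over a rational function field, Thakur's Gauss sums \cite{Tha88} carry no polynomial level.
Gauss sums with such a level were constructed by Chang \cite{Cha25}, who proved reflection and Hasse-Davenport formulas for them.
So Hasse's question makes sense in positive characteristic, and our aim is to answer it.
We impose no congruence condition on the prime.

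\subsection{The question in positive characteristic}

Let $A := \Fq[\T]$, with field of fractions $k$ and characteristic $p$.
By a prime we mean a monic irreducible polynomial.
We fix a prime $v$ of degree $d$, and a monic polynomial
$$
\nfk = P_1^{a_1} \cdots P_r^{a_r} \quad (r \geq 1)
$$
prime to $v$, where the $P_i$ are distinct primes and $a_i \geq 1$.
For monic $\mfk \in A$, put
$$
X_\mfk := \mfk^{-1}A/A, \quad \Delta_\mfk := (A/\mfk)^\times, \quad \varphi(\mfk) := |\Delta_\mfk|.
$$

\subsubsection{Relations}

For $x \in X_\nfk$ and $s \in \ZZ$, let $g_s$ be Thakur's arithmetic Gauss sums and $\Gcal_{x,s}$ be Chang's geometric Gauss sums at $v$ (see \S\ref{subsec-gauss-sums}).
We treat both families at once by putting
$$
\gamma_{x,s} := \Gcal_{x,s}/g_s.
$$
Since $\Gcal_{0,s}=1$, the monomials in the $\gamma_{x,s}$ are the same as the monomials in the $\Gcal_{x,s}$ and the $g_s$.
One has $\gamma_{vx,s+d} = \gamma_{x,s}$, so the natural index set is the finite set
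$$
\Omega := (X_\nfk \times \ZZ) \big/ \big( (x,s) \sim (vx,s+d) \big).
$$
For $c = \sum c_{x,s}[x,s] \in \ZZ[\Omega]$, put $\gamma(c) := \prod \gamma_{x,s}^{c_{x,s}}$.
We call $c$ a \textit{relation} if $\gamma(c)$ is a rational power of $v$ up to a root of unity, that is, if $\gamma(c)^N \in v^\ZZ$ for some $N \geq 1$.
The relations form a subgroup $\Rel \sbe \ZZ[\Omega]$.

\subsubsection{Standard relations} \label{subsubsec-standard}

Let $\Std \sbe \Rel$ be the subgroup generated by the following elements.
\begin{itemize}
\item The \textit{Hasse-Davenport relations}
\begin{equation} \label{eq-hd}
\sum_{Py=x} [y,s] - [x,s+\deg P] \quad (P \mid \nfk \text{ prime},\ x \in X_{\nfk/P},\ s \in \ZZ).
\end{equation}
\item The \textit{reflection relations}, which are the sums over the orbits of $\Fqst \times \ZZ$ acting on $\Omega$ by $(\epsilon,j) \cdot [x,s] = [\epsilon x,s+j]$.
\end{itemize}
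Each element of an orbit is counted once.
Thus, when the reflection formula repeats its factors, we regard its obvious root as standard.
Following Yamamoto, we define the \textit{gap group}
$$
\Gap(\nfk,v) := \Rel/\Std,
$$
and we say that \textit{Hasse's conjecture holds for $(\nfk,v)$} if this group is trivial.

\subsection{The main results}

Everything is governed by the subgroup
$$
H := \langle \Fqst, v \rangle \sbe \Delta_\nfk = \prod_{i=1}^r \Delta_{P_i^{a_i}}.
$$
Let $H_i$ be the kernel of the projection $H \to \Delta_{P_i^{a_i}}$.

\subsubsection{The validity of Hasse's conjecture}

\begin{thm}[Solution of Hasse's problem, Theorem \ref{thm-main}] \label{thm-intro-main}
Hasse's conjecture holds for $(\nfk,v)$ if and only if $H$ is the product of its images in the groups $\Delta_{P_i^{a_i}}$.
Explicitly:
\begin{enumerate}
\item If $q=2$, it holds if and only if the orders of $v$ modulo $P_1^{a_1},\ldots,P_r^{a_r}$ are pairwise coprime.
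\item If $q>2$, it holds if and only if either $r=1$, or $r=2$ and $H = H_1H_2$.
\end{enumerate}
\end{thm}

In particular, for $q>2$ and $r \geq 3$ there are non-standard relations at every prime $v \nmid \nfk$.

\subsubsection{The structure of the gap group}

Let $R_\nfk \sbe \ZZ[X_\nfk]$ be the subgroup generated by the elements $\sum_{Py=x}[y]-[x]$, where $P \mid \nfk$ is prime and $x \in X_{\nfk/P}$.

\begin{thm}[Theorem \ref{thm-gap}] \label{thm-intro-gap}
There is an isomorphism
$$
\Gap(\nfk,v) \simeq \HH^1(H,R_\nfk).
$$
In particular, the gap group is finite and is killed by $|H|$.
The multiplicative group generated by the $\gamma_{x,s}$ has rank $d\varphi(\nfk) - \varphi(\nfk)/|H| + 1$.
\end{thm}

\subsubsection{Explicit gap groups}

\begin{thm}[Theorems \ref{thm-two-primes} and \ref{thm-free}] \label{thm-intro-explicit}
\leavevmode
\begin{enumerate}
\item If $r=2$, then $\Gap(\nfk,v) \simeq \Hom(H/H_1H_2,\QQ/\ZZ)$.
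\item If $H \to \Delta_{P_i}$ is injective for every $i$, then $\Gap(\nfk,v) \simeq (\ZZ/|H|\ZZ)^{2^{r-1}-1}$.
\end{enumerate}
\end{thm}

When $v \equiv 1 \pmod \nfk$, part (2) gives the group $(\ZZ/(q-1)\ZZ)^{2^{r-1}-1}$, which is the analog of Yamamoto's theorem.
Without this congruence there is no bound on the exponent: for any fixed $q$ and $v$, every finite cyclic group embeds into some $\Gap(\nfk,v)$ (Corollary \ref{cor-cyclic}).
A concrete non-standard relation is given in Example \ref{eg-explicit}.
Outside the cases of Theorem \ref{thm-intro-explicit}, we do not give a closed formula for the invariant factors of a non-trivial gap group.

\subsection{Strategy of proof}

The prime factorizations of Thakur and Chang turn the problem into one about a distribution in the two variables $(x,s)$.
We show that $\Rel$ consists of the elements which become invariant under $\Fqst \times \ZZ$ modulo \eqref{eq-hd}.
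This uses the non-vanishing of Dirichlet $L$-polynomials at roots of unity.
The next observation is that the Frobenius $(x,s) \mapsto (vx,s+d)$ has no fixed points, whatever the denominator of $x$.
This lets us eliminate the variable $s$ integrally, for every $v$.
Finally, we construct non-zero cohomology classes at levels with two or three prime factors, and show that raising the level cannot kill all of them.

\begin{rem}
Several of our tools are known.
The use of $L$-values follows Koblitz-Ogus \cite{KO79}.
For special gamma values over function fields, the corresponding questions with rational coefficients were answered by Anderson-Brownawell-Papanikolas \cite{ABP04}, and by Wei \cite{Wei22} in two variables.
The basis and the resolution in \S\ref{sec-distributions} are those of Kubert \cite{Kub79a} and Anderson \cite{And99} (see also \cite{Ouy01}), with an extra shift.
We include proofs.
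For $H=\Fqst$, the cohomology of the universal distribution is known from the work of Bae-Gekeler-Kang-Yin \cite{BGKY03} on gamma monomials, and Theorem \ref{thm-intro-explicit}(2) is proved by the same method.
The new steps are the integral reduction in Theorem \ref{thm-intro-gap} and the treatment of the groups $H$ which do not act freely on $X_\nfk \setminus \{0\}$.
\end{rem}

\section{Preliminaries}

Let $\ell$ be the order of $v$ modulo $\nfk$, and put $\Delta := \Delta_\nfk$ and $T := \ZZ/d\ell\ZZ$.
The group $\Delta \times T$ acts on $X_\nfk \times T$ by $(a,j)\cdot(x,s) = (ax,s+j)$.
We use the subgroups
$$
D := \langle (v,d) \rangle \quad \text{and} \quad J := \Fqst \times T.
$$
Then $\Omega = (X_\nfk \times T)/D$ and $DJ = H \times T$.
The reflection relations form a basis of $\ZZ[\Omega]^J$.

\subsection{Gauss sums} \label{subsec-gauss-sums}

\subsubsection{Definitions}

Fix a valuation $\ord$ on an algebraic closure $\overline{k}$ with $\ord(v)=1$.
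Let $C$ be the Carlitz module, given by $C_\T(z) = \T z+z^q$.
For monic $\mfk$, let $\Lambda_\mfk \sbe \overline{k}$ be its $\mfk$-torsion and put $K_\mfk := k(\Lambda_\mfk)$.
The field $K_\mfk$ has constant field $\Fq$ and Galois group $\Delta_\mfk$ over $k$ (see \cite[Chapter 12]{Ros02}).
Hence
$$
\Gal(K_\nfk K_v\FF_{q^{d\ell}}/k) = \Delta \times \Delta_v \times T,
$$
where $1 \in T$ acts on constants as the $q$-th power map.
We denote this element by $\tau$, and regard $\Delta \times T$ as the subgroup fixing $K_v$.

Let $\FF$ be the residue field of $K_\nfk$ at $\ord$, and let $\psi: \FF \to \FF_{q^{d\ell}} \sbe \overline{k}$ be the Teichm\"uller lift.
Reduction maps $\Lambda_\nfk$ isomorphically onto the $\nfk$-torsion of $C(\FF)$.
Let $\omega$ be the inverse map.
Choose an $A$-module isomorphism $\phi: A/v \to \Lambda_v$.
The Gauss sums of \cite{Tha88} and \cite{Cha25} are
$$
g_s := -\sum_{z \in (A/v)^\times} \psi(z^{-1})^{q^s}\phi(z)
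\quad \text{and} \quad
\Gcal_{x,s} := 1+\sum_{z \in \FF^\times} \omega\big(C_{x(v^\ell-1)}(z^{-1})\big)\psi(z)^{q^s}.
$$

\subsubsection{Known properties}

\begin{thm}[Thakur \cite{Tha88}] \label{thm-thakur}
The sum $g_s \in K_v\FF_{q^d}$ depends only on $s$ modulo $d$.
One has $(g_0 \cdots g_{d-1})^{q-1} = \pm v$, and $\ord(g_s) = q^s/(q^d-1)$ for $0 \leq s<d$.
\end{thm}

\begin{thm}[Chang {\cite[\S\S3.1, 3.2, 5.2]{Cha25}}] \label{thm-chang}
The sum $\Gcal_{x,s}$ does not depend on the choice of a level $\nfk$ with $x \in X_\nfk$.
Moreover:
\begin{enumerate}
\item The automorphism $(a,j) \in \Delta \times T$ sends $\Gcal_{x,s}$ to $\Gcal_{ax,s+j}$, and $\Gcal_{vx,s+d} = \Gcal_{x,s}$.
\item If $x \neq 0$, then $\prod_{\epsilon \in \Fqst} \prod_{s \in T} \Gcal_{\epsilon x,s} = v^\ell$.
\item If $c$ is one of the elements \eqref{eq-hd}, then $\gamma(c)$ is a root of unity.
\item Let $x = a_0/\nfk$ with $(a_0,\nfk)=1$, and let $\Pfk$ be the prime of $K_\nfk\FF_{q^{d\ell}}$ defined by $\ord$.
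Then $\Gcal_{x,0}$ generates the ideal
$$
\prod_a \, (a_0a^{-1},\deg\nfk-\deg a) \cdot \Pfk
$$
in the integral closure of $A$, where $a$ runs over the monic polynomials prime to $\nfk$ with $\deg a<\deg\nfk$.
\end{enumerate}
\end{thm}

It follows that $\Std \sbe \Rel$, and that
\begin{equation} \label{eq-galois}
\gamma(\sigma c) = \sigma(\gamma(c)) \quad \text{for all } \sigma \in \Delta \times T,\ c \in \ZZ[\Omega].
\end{equation}

\subsubsection{Valuations}

For $x \in k/A$ and an integer $j<0$, put $\delta_j(x) := 1$ if $x$ has a representative whose expansion in $\Fq(\!(1/\T)\!)$ has leading term $\T^j$, and $\delta_j(x) := 0$ otherwise.
For $s \in T$, define
$$
b(x,s) := \sum_{\substack{j<0 \\ j \equiv s \bmod d\ell}} \big(\delta_j(x)-q^j\big).
$$

\begin{lem} \label{lem-valuation}
For all $x \in X_\nfk$ and $s \in T$, we have
$$
\ord(\gamma_{x,s}) = \sum_{i=0}^{\ell-1} b(v^ix,s+di).
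$$
\end{lem}

\begin{proof}
By Theorem \ref{thm-thakur}, $\ord(g_s)$ is the sum of $q^j$ over all $j<0$ with $j \equiv s \pmod d$.
So we must show that $\ord(\Gcal_{x,s})$ is the number of pairs $(i \bmod \ell,\ j<0)$ such that
\begin{equation} \label{eq-pairs}
\delta_j(v^ix)=1 \quad \text{and} \quad j \equiv s+di \pmod{d\ell}.
\end{equation}
This is clear for $x=0$.
If $\ell$ is replaced by a multiple, each solution of \eqref{eq-pairs} has exactly one lift.
Hence we may assume that $x=a_0/\nfk$ is in lowest terms.

The prime $v$ is unramified in $K_\nfk\FF_{q^{d\ell}}$, with decomposition group $D$.
By Theorem \ref{thm-chang}(1) and (4), $\ord(\Gcal_{x,s})$ is therefore the number of $a$ for which $(a_0a^{-1},s+\deg\nfk-\deg a) \in D$.
This condition says that $a/\nfk$ represents $v^ix$ and that $\deg a-\deg\nfk \equiv s+di \pmod{d\ell}$, for a necessarily unique $i$ modulo $\ell$.
This is \eqref{eq-pairs}.
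\end{proof}

\subsection{Permutation modules} \label{subsec-permutation}

We recall some standard facts from \cite{Bro82}.
Let $G$ be a finite abelian group, and put $G^\vee := \Hom(G,\QQ/\ZZ) = \HH^2(G,\ZZ)$.
If $S$ is a finite $G$-set with stabilizers $G_x$, then Shapiro's lemma gives
$$
\HH^1(G,\ZZ[S]) = 0 \quad \text{and} \quad \HH^2(G,\ZZ[S]) = \bigoplus_{x \in S/G} G_x^\vee.
$$
For $\chi \in G^\vee$ and an invariant element $u = \sum u_x[x] \in \ZZ[S]^G$, the cup product $\chi \cup u$ has components $u_x \cdot \chi|_{G_x}$.

If a $G$-module $M$ has a finite resolution by free $\ZZ[G]$-modules, then its Tate cohomology vanishes.
In this case the norm induces an isomorphism $M_G \simeq M^G$.

\section{Universal distributions} \label{sec-distributions}

In this section, $T$ may be any finite quotient of $\ZZ$.
We will use $T=\ZZ/d\ell\ZZ$ and $T=0$.

\subsection{A basis and a resolution}

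\subsubsection{A basis}

For each prime $P$, define endomorphisms of $\ZZ[(k/A) \times T]$ by
$$
Y_P[x,s] := \sum_{Py=x}[y,s]
\quad \text{and} \quad
\beta_P[x,s] := Y_P[x,s]-[x,s+\deg P].
$$
They all commute.
For monic $\gfk = \prod P^{e_P}$, put $\beta_\gfk := \prod \beta_P^{e_P}$.
For $\mfk \mid \nfk$, put $M_\mfk := \ZZ[X_\mfk \times T]$.
The maps $\beta_P: M_{\mfk/P} \to M_\mfk$ are $(\Delta \times T)$-equivariant.
Define
$$
U_\nfk(T) := M_\nfk \Big/ \sum_{P \mid \nfk} \beta_P M_{\nfk/P}.
$$

Each $x \in k/A$ has a unique partial fraction expansion $\sum_P \sum_{i \geq 1} x_{P,i}/P^i$ with $\deg x_{P,i}<\deg P$.
Let $\Bcal_\mfk$ be the set of $x \in X_\mfk$ such that $x_{P,1} \neq 1$ for all $P$.
It has $\varphi(\mfk)$ elements.

\begin{lem} \label{lem-basis}
The elements $\beta_\gfk[x,s]$ with $\gfk \mid \mfk$, $x \in \Bcal_{\mfk/\gfk}$ and $s \in T$ form a $\ZZ$-basis of $M_\mfk$.
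\end{lem}

\begin{proof}
Their number is $|T|\sum_{\gfk \mid \mfk}\varphi(\mfk/\gfk)$, which is the rank of $M_\mfk$.
So it suffices to show that their span $M'$ is all of $M_\mfk$.
By induction on $\deg\mfk$, $M'$ contains $M_{\mfk/P}$ and $\beta_PM_{\mfk/P}$ for each $P \mid \mfk$.
Hence it contains $Y_PM_{\mfk/P}$.
If $x \in X_\mfk$ and $x_{P,1}=1$, then
\begin{equation} \label{eq-reduce}
[x,s] = Y_P[Px,s]-\sum_{\substack{\alpha \neq 0 \\ \deg\alpha<\deg P}} [x+\alpha/P,s].
\end{equation}
Adding $\alpha/P$ changes the coefficient $x_{P,1}$ and no other.
Thus $[x,s] \in M'$, by induction on the number of primes $P$ with $x_{P,1}=1$.
\end{proof}

\subsubsection{A resolution}

For $I \sbe \{1,\ldots,r\}$, put $P_I := \prod_{i \in I}P_i$.
Let $L_\bullet$ be the complex with terms
$$
L_n := \bigoplus_{|I|=n} M_{\nfk/P_I}\, e_I
$$
and with differential $\partial(c\,e_I) := \sum_{j=1}^n (-1)^{j-1}(\beta_{P_{i_j}}c)\,e_{I \setminus \{i_j\}}$ for $I = \{i_1<\cdots<i_n\}$.

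\begin{prop} \label{prop-resolution}
The complex $L_\bullet$ is a resolution of $U_\nfk(T)$.
The group $U_\nfk(T)$ is free abelian, and $U_\nfk(T) \otimes \CC$ is the regular representation of $\Delta \times T$.
\end{prop}

\begin{proof}
Fix $s \in T$ and $x \in \Bcal_\nfk$, and let $\ffk$ be the denominator of $x$.
The elements $\beta_\gfk[x,s]e_I$ with $\ffk\gfk P_I \mid \nfk$ span a subcomplex.
By Lemma \ref{lem-basis}, $L_\bullet$ is the direct sum of these subcomplexes.
Let $n_i$ be the exponent of $P_i$ in $\nfk/\ffk$.
Our subcomplex is the tensor product over $i$ of the two-term complexes
$$
\ZZ[\beta]_{\deg<n_i} \xrightarrow{\ \beta\ } \ZZ[\beta]_{\deg \leq n_i}.
$$
Each of these maps is a split injection with cokernel $\ZZ$.
This proves the first two assertions.

In the representation ring, $U_\nfk(T) \otimes \CC$ is the alternating sum of the $L_n \otimes \CC$.
By inclusion-exclusion, this is the permutation representation on the pairs $(x,s)$ for which $x$ has denominator exactly $\nfk$.
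The group $\Delta \times T$ permutes these pairs simply transitively.
\end{proof}

\subsection{Isolating one prime}

Now take $T=0$, and write $U_\nfk := U_\nfk(0) = \ZZ[X_\nfk]/R_\nfk$.
Fix a prime $P \mid \nfk$.
For $\mfk \mid \nfk$, put
$$
V_\mfk := \ZZ[X_\mfk] \Big/ \sum_{Q \mid \mfk,\ Q \neq P} \beta_Q\ZZ[X_{\mfk/Q}],
$$
where $Q$ runs over primes.

\begin{lem} \label{lem-isolate}
\leavevmode
\begin{enumerate}
\item The sequence $0 \to V_{\nfk/P} \xrightarrow{\beta_P} V_\nfk \to U_\nfk \to 0$ is exact.
\item The classes $[x]$, where $x \in X_\mfk$ and $x_{Q,1} \neq 1$ for all $Q \neq P$, form a basis of $V_\mfk$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem-basis}, $V_\mfk$ has a basis consisting of the $\beta_P^j[x]$ with $P^j \mid \mfk$ and $x \in \Bcal_{\mfk/P^j}$.
This gives (1).
It also shows that $V_\mfk$ has rank $\sum_j \varphi(\mfk/P^j)$, which is the number of classes listed in (2).
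For $Q \neq P$, equation \eqref{eq-reduce} becomes $[x] = [Qx]-\sum_{\alpha \neq 0}[x+\alpha/Q]$ in $V_\mfk$.
So the listed classes span, by induction first on the degree of the denominator of $x$ and then on the number of $Q \neq P$ with $x_{Q,1}=1$.
\end{proof}

\section{The group of relations}

In this section, $T = \ZZ/d\ell\ZZ$.
Let $W$ be the quotient of $\ZZ[\Omega]$ by the Hasse-Davenport relations, so that $W = U_\nfk(T)_D$.

\subsection{Relations as invariants}

\subsubsection{Two free actions}

The subgroups $T$ and $D$ both act freely on $X_\nfk \times T$, since both project injectively to $T$.
So $L_\bullet$ is a free resolution of $U_\nfk(T)$ over $\ZZ[T]$ and over $\ZZ[D]$.
By \S\ref{subsec-permutation}, the norms give equivariant isomorphisms
\begin{equation} \label{eq-norms}
W \simeq U_\nfk(T)^D, \quad \ZZ[\Omega] \simeq M_\nfk^D, \quad
U_\nfk \simeq U_\nfk(T)^T, \quad \ZZ[X_\nfk] \simeq M_\nfk^T.
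\end{equation}
They are compatible with the projections $\ZZ[\Omega] \to W$, $\ZZ[X_\nfk] \to U_\nfk$ and $M_\nfk \to U_\nfk(T)$.
By Proposition \ref{prop-resolution}, $W$ is torsion-free and $W \otimes \CC$ is the regular representation of $(\Delta \times T)/D$.

\subsubsection{A characterization of relations}

\begin{prop} \label{prop-invariants}
An element $c \in \ZZ[\Omega]$ is a relation if and only if its image in $W$ is fixed by $J$.
\end{prop}

\begin{proof}
Suppose the image is fixed by $J$.
Then $|J|c$ and $\sum_{\sigma \in J}\sigma c$ have the same image in $W$.
So $|J|c \in \Std \sbe \Rel$, and hence $c \in \Rel$.

For the converse, note that by Theorem \ref{thm-chang}(3) the map $c \mapsto \ord(\gamma(c))$ induces a linear form $B$ on $W \otimes \CC$.
We claim that $B$ is non-zero on the eigenline of each character of $(\Delta \times T)/D$ which is non-trivial on $J$.

Write the inverse of such a character as $(a,s) \mapsto \chi(a)\zeta^s$, where $\chi$ is a primitive Dirichlet character of conductor $\ffk \mid \nfk$ and $\zeta^{d\ell}=1$.
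Then $\chi(v)\zeta^d=1$, and either $\zeta \neq 1$ or $\chi$ is non-trivial on $\Fqst$.
The element
$$
w := \sum_{a \in \Delta_\ffk} \sum_{s \in T} \chi(a)\zeta^s [a/\ffk,s]
$$
lies in the eigenline.
Since $\chi(v)\zeta^d=1$, the $\ell$ terms in Lemma \ref{lem-valuation} contribute equally to $B(w)$.
Thus
$$
B(w) = \ell \sum_{a \in \Delta_\ffk} \chi(a) \sum_{j<0} \zeta^j\big(\delta_j(a/\ffk)-q^j\big).
$$
If $\ffk=1$, this equals $\ell/(1-q\zeta) \neq 0$.
If $\ffk \neq 1$, the terms $q^j$ cancel because $\sum_a \chi(a)=0$, and we get
$$
B(w) = \ell\,\zeta^{-\deg\ffk}L(\zeta,\chi),
\quad \text{where} \quad
L(z,\chi) := \sum_{\substack{a \text{ monic} \\ \deg a<\deg\ffk}} \chi(a)z^{\deg a}
$$
is the Dirichlet $L$-polynomial of $\chi$.
By Weil's theorem, all zeros of $L(z,\chi)$ satisfy $|z|=q^{-1/2}$, except for a zero at $z=1$ when $\chi$ is trivial on $\Fqst$ (see \cite[Chapters 4 and 9]{Ros02}).
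So $B(w) \neq 0$, which proves the claim.

Now let $c \in \Rel$.
A power of $\gamma(c)$ lies in $k$, so \eqref{eq-galois} shows that $B(\sigma c)$ does not depend on $\sigma \in \Delta \times T$.
Hence $B$ kills the component of $c$ at every non-trivial character.
By the claim, the components at the characters non-trivial on $J$ are zero.
As $W$ is torsion-free, the image of $c$ lies in $W^J$.
\end{proof}

\subsection{Reduction to one variable}

For any subgroup $G \sbe \Delta_\nfk$, define
$$
E_\nfk(G) := \coker\big(\ZZ[X_\nfk]^G \to U_\nfk^G\big).
$$
Since $\HH^1(G,\ZZ[X_\nfk])=0$, we have an isomorphism of $\Delta_\nfk$-modules
\begin{equation} \label{eq-E}
E_\nfk(G) \simeq \HH^1(G,R_\nfk).
\end{equation}
In particular, $E_\nfk(G)$ is finite and is killed by $|G|$.

\begin{thm} \label{thm-gap}
We have $\Gap(\nfk,v) \simeq E_\nfk(H) \simeq \HH^1(H,R_\nfk)$.
The group $\gamma(\ZZ[\Omega])$ has rank $d\varphi(\nfk)-\varphi(\nfk)/|H|+1$.
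\end{thm}

\begin{proof}
By Proposition \ref{prop-invariants} and the definition of $\Std$, the gap group is the cokernel of $\ZZ[\Omega]^J \to W^J$.
Since $DJ = H \times T$, the isomorphisms \eqref{eq-norms} give
$$
\coker\big(\ZZ[\Omega]^J \to W^J\big)
\simeq \coker\big(M_\nfk^{H \times T} \to U_\nfk(T)^{H \times T}\big)
\simeq \coker\big(\ZZ[X_\nfk]^H \to U_\nfk^H\big).
$$

The group $\ZZ[\Omega]/\Rel \simeq W/W^J$ has rank
$$
[\Delta \times T:D]-[\Delta \times T:DJ] = d\varphi(\nfk)-\varphi(\nfk)/|H|.
$$
The kernel of $\gamma$ lies in $\Rel$.
The group $\gamma(\Rel)$ has rank one, since it contains $\pm v$ by Theorem \ref{thm-thakur}.
This gives the last assertion.
\end{proof}

\section{Gap groups and Hasse's conjecture}

From now on, $L_\bullet$ is the resolution of $U_\nfk$, formed with $T=0$.
We write $Y_i$ and $\beta_i = Y_i-1$ for $Y_{P_i}$ and $\beta_{P_i}$.

\subsection{Levels with few prime factors}

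\subsubsection{One prime}

\begin{prop} \label{prop-one-prime}
If $G$ is contained in a single factor $\Delta_{P_i^{a_i}}$ of $\Delta_\nfk$, then $E_\nfk(G)=0$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem-isolate} with $P=P_i$.
The group $G$ fixes all partial fraction coefficients at the primes $Q \neq P$, so it permutes the bases in part (2).
Hence $V_{\nfk/P}$ is a permutation module and $\HH^1(G,V_{\nfk/P})=0$.
By part (1), $V_\nfk^G \to U_\nfk^G$ is surjective.
The basis of $V_\nfk$ gives a $G$-equivariant section of $\ZZ[X_\nfk] \to V_\nfk$, so $\ZZ[X_\nfk]^G \to V_\nfk^G$ is surjective too.
\end{proof}

\subsubsection{Some auxiliary maps}

Put $\mu_i := Y_i^{a_i-1}$ and $\nu_i := \beta_i\mu_i$.
For disjoint subsets $I,I' \sbe \{1,\ldots,r\}$, the element
\begin{equation} \label{eq-invariant-elements}
\prod_{i \in I}\nu_i \prod_{i \in I'}\mu_i\,[0]
\end{equation}
is the sum of all $[x]$ whose denominator is $\prod_{i \in I}P_i^{a_i}$ times a divisor of $\prod_{i \in I'}P_i^{a_i-1}$.
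It is $\Delta_\nfk$-invariant.
The stabilizer in $H$ of each point of its support lies in $\bigcap_{i \in I}H_i$.

Let $\varepsilon: \ZZ[X_\nfk] \to \ZZ$ be the coefficient of $[0]$.
Define $\pi_i: \ZZ[X_\nfk] \to \ZZ[X_\nfk]$ by $\pi_i[x] := Y_i^{a_i-j}[x]$ if the denominator of $x$ is $P_i^j$ with $j \geq 1$, and $\pi_i[x] := 0$ otherwise.
Both maps are $\Delta_\nfk$-equivariant.
Checking on each $[x]$, one finds
\begin{equation} \label{eq-pi}
\varepsilon(\beta_ic) = 0
\quad \text{and} \quad
\pi_i(\beta_ic) = \varepsilon(c)\,\nu_i[0]
\quad \text{for all } c \in \ZZ[X_{\nfk/P_i}].
\end{equation}
We use the same letters for the induced maps on cohomology.
By \S\ref{subsec-permutation}, for $\chi \in H^\vee$ we have
\begin{equation} \label{eq-restriction}
\chi \cup \nu_i[0] = 0 \iff \chi|_{H_i}=0.
\end{equation}

\subsubsection{Two primes}

\begin{thm} \label{thm-two-primes}
If $r=2$, then $E_\nfk(H) \simeq (H/H_1H_2)^\vee$, and $\Delta_\nfk$ acts trivially on $E_\nfk(H)$.
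\end{thm}

\begin{proof}
We have an exact sequence $0 \to L_2 \to L_1 \to R_\nfk \to 0$, and $\HH^1(H,L_1)=0$.
So by \eqref{eq-E}, $E_\nfk(H)$ is the group of classes
$$
c \in \HH^2(H,\ZZ[X_{\nfk/P_1P_2}]) \quad \text{with} \quad \beta_1c = \beta_2c = 0.
$$
For such a class, \eqref{eq-pi} and \eqref{eq-restriction} show that $\varepsilon(c) \in H^\vee$ vanishes on $H_1$ and $H_2$.
Conversely, let $\chi \in H^\vee$ vanish on $H_1H_2$, and put $c := \chi \cup \mu_1\mu_2[0]$.
Then $\varepsilon(c)=\chi$.
The classes $\beta_1c = \chi \cup \nu_1\mu_2[0]$ and $\beta_2c = \chi \cup \mu_1\nu_2[0]$ vanish, by the description of \eqref{eq-invariant-elements}.
So $\varepsilon$ maps $E_\nfk(H)$ onto $(H/H_1H_2)^\vee$.

Suppose now that $\beta_1c=\beta_2c=0$ and $\varepsilon(c)=0$.
Decompose $\ZZ[X_\nfk]$ according to denominators, and write $c = (c_\ffk)$ accordingly, where $\ffk \mid \nfk/P_1P_2$.
Then $c_1=\varepsilon(c)=0$.
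If $P_i \mid \ffk$, the $\ffk$-component of $\beta_ic$ is $-c_\ffk$ plus the image of $c_{\ffk/P_i}$ under a homomorphism.
By induction on $\deg\ffk$, all $c_\ffk$ vanish.
So $\varepsilon$ is injective on $E_\nfk(H)$.
As $\varepsilon$ is $\Delta_\nfk$-invariant, the action is trivial.
\end{proof}

\subsubsection{Three primes}

When every pair of primes gives a trivial gap group, there is a further source of relations.

\begin{prop} \label{prop-three-primes}
Suppose that $q>2$, $r=3$, and $H=H_iH_j$ for all $i \neq j$.
Then $E_\nfk(H)$ contains a non-zero element fixed by $\Delta_\nfk$.
\end{prop}

\begin{proof}
We first choose a character.
Each $H_i$ meets $\Fqst$ trivially, and $H/\Fqst$ is cyclic.
So $H_1$ is cyclic, and $q-1$ divides
$$
[H:H_j] = [H_1:H_1 \cap H_j] \quad (j=2,3).
$$
Thus $H_1 \cap H_2$ and $H_1 \cap H_3$ both lie in the unique subgroup of index $q-1$ of $H_1$.
Since $q>2$, there is $\chi \in H^\vee$ which vanishes on these two intersections but not on $H_1$.

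Put $Z := \ker(L_1 \to L_0)$.
The exact sequences
$$
0 \to Z \to L_1 \to R_\nfk \to 0
\quad \text{and} \quad
0 \to L_3 \to L_2 \to Z \to 0
$$
identify $E_\nfk(H)$ with the kernel of $\HH^2(H,Z) \to \HH^2(H,L_1)$, and embed the cokernel of $\HH^2(H,L_3) \to \HH^2(H,L_2)$ into $\HH^2(H,Z)$.
Hence the homology of
\begin{equation} \label{eq-h2-complex}
\HH^2(H,L_3) \to \HH^2(H,L_2) \to \HH^2(H,L_1)
\end{equation}
embeds $\Delta_\nfk$-equivariantly into $E_\nfk(H)$.

Consider the $\Delta_\nfk$-invariant class
$$
c := \big(\chi \cup \nu_1\mu_2\mu_3[0]\big)\,e_{\{2,3\}} \in \HH^2(H,L_2).
$$
Its boundary is
$$
\big(\chi \cup \nu_1\nu_2\mu_3[0]\big)\,e_{\{3\}}-\big(\chi \cup \nu_1\mu_2\nu_3[0]\big)\,e_{\{2\}}.
$$
This is zero, because $\chi$ vanishes on $H_1 \cap H_2$ and on $H_1 \cap H_3$.

Suppose that $c = \partial(c'e_{\{1,2,3\}})$.
Then $\beta_1c' = \chi \cup \nu_1\mu_2\mu_3[0]$ and $\beta_2c' = \beta_3c' = 0$.
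Put $\xi := \varepsilon(c') \in H^\vee$, and apply $\pi_1,\pi_2,\pi_3$ to these three equations.
Since $\pi_1(\nu_1\mu_2\mu_3[0]) = \nu_1[0]$, equations \eqref{eq-pi} and \eqref{eq-restriction} give
$$
\xi|_{H_1} = \chi|_{H_1}, \quad \xi|_{H_2} = 0, \quad \xi|_{H_3} = 0.
$$
As $H=H_2H_3$, we get $\xi=0$, which contradicts $\chi|_{H_1} \neq 0$.
So $c$ is non-zero in the homology of \eqref{eq-h2-complex}.
\end{proof}

\subsection{Arbitrary levels}

\subsubsection{Adding a prime}

A higher level brings new standard relations, and these might account for a given non-standard one.
The next lemma limits this effect.
For $\mfk \mid \nfk$, we write $E_\mfk(H)$ for the group attached to the image of $H$ in $\Delta_\mfk$, and view it as a $\Delta_\nfk$-module.

\begin{lem} \label{lem-raising}
Write $\nfk = \mfk P^a$, where $P \nmid \mfk$ is prime and $a \geq 1$.
The kernel of the map $E_\mfk(H) \to E_\nfk(H)$ induced by $X_\mfk \sbe X_\nfk$ is contained in $(\sigma-1)E_\mfk(H)$, where $\sigma \in \Delta_\mfk$ is the inverse of the class of $P$.
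\end{lem}

\begin{proof}
Define $\rho: \ZZ[X_\nfk] \to \ZZ[X_\mfk]$ by $\rho[x] := [x]$ if $x \in X_\mfk$, and $\rho[x] := 0$ otherwise.
This map is equivariant and commutes with $\beta_Q$ for all $Q \mid \mfk$.
With the notation of Lemma \ref{lem-isolate}, it therefore induces maps from $V_\nfk$ and $V_{\nfk/P}$ to $V_\mfk = U_\mfk$.
The equation $Py=x$ has the single solution $y=\sigma x$ in $X_\mfk$ if $x \in X_\mfk$, and has no solution in $X_\mfk$ otherwise.
Hence $\rho\beta_P = (\sigma-1)\rho$.

Let $u \in U_\mfk^H$ have the same image in $U_\nfk$ as some $w \in \ZZ[X_\nfk]^H$.
By Lemma \ref{lem-isolate}(1), there is a unique $z \in V_{\nfk/P}$ such that $u-w = \beta_Pz$ in $V_\nfk$.
By uniqueness, $z$ is fixed by $H$.
Applying $\rho$, we obtain
$$
u = \rho(w)+(\sigma-1)\rho(z),
$$
where $\rho(w) \in \ZZ[X_\mfk]^H$ and $\rho(z) \in U_\mfk^H$.
\end{proof}

\begin{cor} \label{cor-raising}
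Let $\mfk$ be a product of some of the $P_i^{a_i}$.
If $E_\mfk(H)$ contains a non-zero element fixed by $\Delta_\mfk$, then $E_\nfk(H) \neq 0$.
\end{cor}

\begin{proof}
A finite module over the commutative ring $\ZZ[\Delta_\nfk]$ is the direct sum of its localizations at maximal ideals.
So it has a composition factor with trivial action if and only if its module of coinvariants is non-zero.
The module $E_\mfk(H)$ has this property.
Let $P_i \nmid \mfk$.
By Lemma \ref{lem-raising}, the image of $E_\mfk(H)$ in $E_{\mfk P_i^{a_i}}(H)$ surjects onto the coinvariants of $E_\mfk(H)$.
Hence $E_{\mfk P_i^{a_i}}(H)$ also has a composition factor with trivial action.
Now add the remaining primes one at a time.
\end{proof}

\subsubsection{The solution of Hasse's problem}

\begin{thm} \label{thm-main}
The following conditions are equivalent.
\begin{enumerate}
\item $\Gap(\nfk,v)=0$.
\item $H$ is the product of its images in the groups $\Delta_{P_i^{a_i}}$.
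\item $H=H_iH_j$ for all $i \neq j$, and either $q=2$ or $r \leq 2$.
\end{enumerate}
For $q=2$, they hold if and only if the orders of $v$ modulo the $P_i^{a_i}$ are pairwise coprime.
\end{thm}

\begin{proof}
Condition (2) says that the injection $H \to \prod_i H/H_i$ is surjective.
For $r \leq 2$, this is clearly equivalent to (3).
For $q=2$, the group $H$ is generated by $v$, and both (2) and (3) say that the orders $[H:H_i]$ of $v$ modulo $P_i^{a_i}$ are pairwise coprime.
For $q>2$ and $r \geq 3$, the product contains $(\Fqst)^3$, whereas $H$ is an abelian group with two generators.
So (2) and (3) both fail.
It remains to prove that (3) is equivalent to (1), and by Theorem \ref{thm-gap} we may work with $E_\nfk(H)$.

Assume (3).
If $r=1$ or $r=2$, then $E_\nfk(H)=0$ by Proposition \ref{prop-one-prime} or Theorem \ref{thm-two-primes}.
If $q=2$, each Sylow subgroup $G$ of $H$ lies in a single factor of $\Delta_\nfk$.
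So $\HH^1(G,R_\nfk)=0$ by Proposition \ref{prop-one-prime}.
Restriction to $G$ is injective on the corresponding primary part of $\HH^1(H,R_\nfk)$.
Hence $E_\nfk(H)=0$.

Assume that (3) fails.
For $\mfk$ a product of some of the $P_i^{a_i}$, the kernel of $H \to \Delta_\mfk$ is the intersection of the corresponding $H_i$.
So for $P_iP_j \mid \mfk$, the quotient $H/H_iH_j$ is unchanged when $\nfk$ is replaced by $\mfk$.
If $H \neq H_iH_j$ for some $i \neq j$, take $\mfk = P_i^{a_i}P_j^{a_j}$ and apply Theorem \ref{thm-two-primes}.
Otherwise $q>2$ and $r \geq 3$, and we take $\mfk = P_1^{a_1}P_2^{a_2}P_3^{a_3}$ and apply Proposition \ref{prop-three-primes}.
In both cases $E_\mfk(H)$ contains a non-zero element fixed by $\Delta_\mfk$.
By Corollary \ref{cor-raising}, $E_\nfk(H) \neq 0$.
\end{proof}

\subsection{Further computations}

\subsubsection{An analog of Yamamoto's theorem}

\begin{thm} \label{thm-free}
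Suppose that $H \to \Delta_{P_i}$ is injective for every $i$.
Then
$$
\Gap(\nfk,v) \simeq (\ZZ/|H|\ZZ)^{2^{r-1}-1}.
$$
\end{thm}

\begin{proof}
The group $H$ is cyclic and acts freely on $X_\nfk \setminus \{0\}$.
Let $L'_\bullet$ be the complex with $L'_n := \bigoplus_{|I|=n}\ZZ e_I$, trivial action and zero differential.
By \eqref{eq-pi}, $\varepsilon$ defines a surjective map of complexes $L_\bullet \to L'_\bullet$.
Its kernel is a bounded complex of free $\ZZ[H]$-modules.
So $\varepsilon$ is an isomorphism on Tate hypercohomology, and
$$
\tHH^0(H,U_\nfk) \simeq \bigoplus_{n=0}^r \tHH^n(H,\ZZ)^{\binom{r}{n}}.
$$
Under this isomorphism, the image of $\tHH^0(H,L_0)$ is the summand with $n=0$.
Every norm in $U_\nfk^H$ lies in the image of $L_0^H$.
Hence $E_\nfk(H)$ is the cokernel of $\tHH^0(H,L_0) \to \tHH^0(H,U_\nfk)$.
Finally, $\tHH^n(H,\ZZ)$ is $\ZZ/|H|\ZZ$ for even $n$ and is zero for odd $n$.
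\end{proof}

\subsubsection{The exponent of the gap group}

\begin{cor} \label{cor-cyclic}
For every $q$, $v$ and $N \geq 1$, there is a level $\nfk$ such that $\Gap(\nfk,v)$ has an element of order $N$.
\end{cor}

\begin{proof}
Write $N=p^eN'$ with $p \nmid N'$.
For $p \nmid n$, let $\Phi_n$ be the $n$-th cyclotomic polynomial.
Then $\Phi_n(v) \in A$ is non-constant, and $v$ has order exactly $n$ modulo each of its prime factors.
Using two different multiples $n$ of $N'(q-1)$ prime to $p$, we obtain distinct primes $P_1,P_2 \neq v$ modulo which the order of $v$ is divisible by $N'(q-1)$.
The $p$-part of the order of $v$ modulo $P_i^{a}$ tends to infinity with $a$.
So for large $a_i$, the order of $v$ modulo $P_i^{a_i}$ is divisible by $N(q-1)$.
Put $\nfk := P_1^{a_1}P_2^{a_2}$.

If $\epsilon v^j \equiv 1 \pmod{P_i^{a_i}}$ with $\epsilon \in \Fqst$, then $v^{j(q-1)} \equiv 1$, and so $N \mid j$.
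Hence $\epsilon v^j \mapsto j/N$ is a well-defined character of $H$ of order $N$ which vanishes on $H_1H_2$.
Now apply Theorems \ref{thm-gap} and \ref{thm-two-primes}.
\end{proof}

\subsubsection{Examples}

\begin{eg}
Let $v=\T$ and $\nfk = (\T-a)(\T-b)$, where $a,b \in \Fqst$ are distinct.
Then $H$ is the subgroup of $\Fqst \times \Fqst$ generated by the diagonal and $(a,b)$, and $H_1H_2 = \langle a/b \rangle \times \langle a/b \rangle$.
So the gap group is cyclic of order $[\Fqst:\langle a/b \rangle]$.
Hasse's conjecture holds exactly when $a/b$ generates $\Fqst$.
\end{eg}

\begin{eg} \label{eg-explicit}
Let $q=3$, $\nfk = \T(\T+1)$ and $v \equiv 1 \pmod \nfk$.
The gap group has order $2$, and we claim that it is generated by the relation
\begin{equation} \label{eq-example}
\prod_{s=0}^{d-1} \Gcal_{1/(\T^2+\T),s} = \pm\prod_{s=0}^{d-1} \Gcal_{1/(\T+1),s}.
\end{equation}

Write $\{a,b\}$ for $[a/\T+b/(\T+1)] \in \ZZ[X_\nfk]$, and put $\eta := \{1,-1\}-\{0,1\}$.
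In $U_\nfk$ we have
$$
\{1,-1\}+\{0,-1\}+\{-1,-1\} = \{0,1\}
\quad \text{and} \quad
\{-1,1\}+\{-1,-1\} = 0.
$$
These equations show that the class of $\eta$ is fixed by $H=\{\pm1\}$.
Consider the sum of the coefficients of $\{0,1\}$ and $\{0,-1\}$ in an element of $\ZZ[X_\nfk]$.
It is even on $R_\nfk$ and on $\ZZ[X_\nfk]^H$, but odd on $\eta$.
So $\eta$ generates $E_\nfk(H)$.

Under \eqref{eq-norms}, $\eta$ corresponds to the quotient of the two products in \eqref{eq-example}.
By Proposition \ref{prop-invariants}, this quotient is a rational power of $v$ up to a root of unity.
Both products have valuation $1$ by \eqref{eq-pairs}, so it is a root of unity.
It is fixed by $\tau$, hence lies in $K_\nfk$, and therefore equals $\pm1$.
\end{eg}

\end{document}
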